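\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newcommand{\nbf}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[A characterization of ribbon R-links]
{A characterization of ribbon R-links\\ via handle slides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An R-link is an $n$-component link in $S^3$ on which surgery yields $\#^n S^1\times S^2$.
We prove that an R-link is ribbon if and only if its split union with some R-link
can be changed into an unlink by handle slides.
Consequently, the slice-ribbon conjecture for $2$-component links implies that every
Akbulut--Kirby presentation is a free factor of an Andrews--Curtis trivial presentation.
\end{abstract}
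\maketitle

\section{Introduction}

A framed link in $S^3$ with $n$ components is an \textit{R-link} if surgery on it yields
$\#^nS^1\times S^2$. These are the links formed by the belt spheres of the $2$-handles
of a homotopy $4$-ball built without $3$-handles.
The \textit{generalized Property R conjecture} asserts that handle slides change every R-link
into an unlink. Its \textit{stable} version allows one to add a split unlink first.
Gabai \cite{Ga} proved the case $n=1$. For further work, see \cite{D,DPY,MSZ,MeZ}.

Building on \cite{Go}, Gompf, Scharlemann and Thompson \cite{GST} found slice $2$-component R-links
$L_{n,k}$. They proposed them as counterexamples both to the generalized Property R conjecture
and to the \textit{slice-ribbon conjecture for links}, which asserts that a link bounding
disjoint smooth disks in $B^4$ also bounds disjoint ribbon disks.
The two proposals have rested on different kinds of evidence.
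Sliding $L_{n,1}$ to the unlink would give an Andrews--Curtis trivialization of the
Akbulut--Kirby presentation \cite{AK}
\[ AK(n)=\langle\, x,y \mid xyx=yxy,\ x^{n+1}=y^n \,\rangle , \]
and none is expected for $n\ge 3$.
The evidence against ribbonness has been that no ribbon disks were found.

Abe and Tange \cite{AT} constructed further slice knots by annulus twists, again as belt spheres.
They showed that the belt spheres of a handle diagram of $B^4$ are ribbon knots if the diagram
can be trivialized without $3$-handles, and conjectured that this hypothesis can be dropped.
The version of their lemma for links says that a stably trivial R-link is ribbon;
compare \cite{Br}, \cite[Remark 3.3]{BZ} and \cite{MiZ}.
We study the opposite direction.

\nbf{Question.}
If an R-link is ribbon, to what extent can it be trivialized by handle slides?

\medskip
Our first result answers this with a necessary and sufficient condition.

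\renewcommand{\theintrothm}{\ref{thm:main}}
\begin{introthm}
An R-link $L$ is ribbon if and only if there is an R-link $L'$ such that the split union
$L\sqcup L'$ can be changed into an unlink by handle slides.
If $L$ has $n$ components and a ribbon presentation with $m$ bands,
then $L'$ can be chosen with $n+m$ components.
\end{introthm}

It is well known that a ribbon link $L$ is a sublink of a link that slides to an unlink.
The added components are in general entangled with $L$.
The new point is that for an R-link they can be taken to be split from $L$.
Thus the statement that R-links are ribbon is itself a form of the generalized Property R conjecture.
In the original form $L'$ is empty, in the stable form $L'$ is an unlink,
and here $L'$ is any R-link.

Call a balanced presentation $P$ of the trivial group \textit{invertible} if the free product
$P*Q$ is Andrews--Curtis trivial for some balanced presentation $Q$.
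Every R-link $L$ determines a balanced presentation $P(L)$ of the trivial group.
Our second result places an algebraic condition between ribbon and slice.

\renewcommand{\theintrothm}{\ref{thm:AC}}
\begin{introthm}
For every R-link $L$,
\[ L \text{ is ribbon}\ \Longrightarrow\ P(L) \text{ is invertible}\ \Longrightarrow\ L \text{ is slice}. \]
\end{introthm}

\renewcommand{\theintrocor}{\ref{cor:AK}}
\begin{introcor}
If every slice $2$-component link is ribbon, then $AK(n)$ is invertible for every $n\ge 1$.
\end{introcor}

As far as we know, no consequence of this kind had been drawn from the slice-ribbon conjecture.
It shows that any obstruction to trivializing $AK(n)$ which survives free products
would prove that the slice link $L_{n,1}$ is not ribbon.

The proof of Theorem \ref{thm:main} goes as follows.
Enlarge $L$ to a link $L\cup J$ that slides to an unlink.
Surgery on $L$ gives the double of a handlebody.
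We put the dual link of $L$ in one half and $J$ in the other,
and add a cut system $U$ of the surface between them.
Sliding $U$ over $L\cup J$ turns $U$ into a split unlink.
Sliding $L$ over $J\cup U$ instead splits off a copy of $L$.

We do not settle the slice-ribbon conjecture or either conjecture of \cite{AT}.
We know no non-invertible presentation of the trivial group,
and we do not know whether invertible presentations are stably trivial.
Our argument uses all the components of an R-link, so it gives no ribbon obstruction for a single knot.

Section 2 collects definitions and standard facts.
Section 3 contains the splitting theorem on which the paper rests.
We deduce Theorem \ref{thm:main} in Section 4.
In Section 5 we prove Theorem \ref{thm:AC}, and give a second, algebraic proof of its first implication.
Section 6 returns to the conjectures of Abe and Tange.

\nbf{Notations.}
Manifolds are smooth and oriented, and $\approx$ means diffeomorphic.
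For a framed link $A$ in a $3$-manifold $M$, the result of surgery on $A$ is written $M(A)$.
We write $A\sim B$ if two framed links in $S^3$ are related by handle slides and isotopies.
The split union is denoted by $\sqcup$, and the $0$-framed unlink with $n$ components by $O_n$.

\section{Preliminary}

Nothing in this section is new.
We include short proofs of the facts used in the main argument.
See \cite{GS} for handle calculus.

\nbf{Dual links.}
The cores of the surgery solid tori in $M(A)$ form the \textit{dual link} $A^*$,
framed by the meridians of $A$.
The exteriors of $A$ and $A^*$ are the same manifold, and $M(A)(A^*)=M$.
So a framed link in the exterior of $A$ can be regarded as lying in either $M$ or $M(A)$.
Sliding $A_i$ over $A_j$ leaves $M(A)$ unchanged and slides $A_j^*$ over $A_i^*$, and conversely.

\begin{lem}\label{lem:isotopy}
Let $A$ be a framed link in $S^3$, and let $B$ and $B'$ be framed links in its exterior.
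If $B$ and $B'$ are isotopic in $S^3(A)$, then $A\cup B\sim A\cup B'$.
\end{lem}

\begin{proof}
A generic isotopy crosses $A^*$ finitely many times.
At each crossing, a component of $B$ is replaced by its band sum with a meridian of $A^*$.
This meridian is the framed longitude of a component of $A$, so the change is a handle slide.
\end{proof}

\nbf{Surgery on curves in a surface.}
If $U$ is a union of disjoint simple closed curves in the boundary of a $3$-manifold $N$,
let $N[U]$ be the result of attaching $3$-dimensional $2$-handles to $N$ along $U$.

\begin{lem}\label{lem:surface}
Let a closed surface $F$ separate $M$ into $N_1$ and $N_2$, and let $U\subset F$ be a link framed by $F$.
Then $M(U)$ is the union of $N_1[U]$ and $N_2[U]$ along their boundaries.
This identification is the identity outside a neighborhood of $F$.
\end{lem}

\begin{proof}
The surface $F$ meets each boundary torus of the exterior of $U$ in two curves of the surgery slope.
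They bound two meridian disks of the surgery solid torus, which cut it into two copies of $D^2\times I$.
One is attached to $N_1$ as a $2$-handle, and the other to $N_2$.
\end{proof}

\nbf{Ribbon links.}
A link is \textit{slice} if its components bound disjoint smooth disks in $B^4$.
It is \textit{ribbon} if the disks can be chosen so that the radial function is Morse on them
and has no interior local maxima.
Equivalently, an $n$-component link is ribbon if it is obtained from an $(n+m)$-component unlink
by surgery along $m$ disjoint bands, each of which lowers the number of components.
We call this a \textit{ribbon presentation with $m$ bands}.
Ribbon links are always given the $0$-framing.

\begin{lem}[cf.~\cite{AT,BZ,GST}]\label{lem:ribbon}
\begin{enumerate}
\item If a framed link $A$ satisfies $A\sim O_r$, then every sublink of $A$ is ribbon.
\item If an $n$-component link $L$ has a ribbon presentation with $m$ bands,
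then $L\cup J\sim O_{n+m}$ for some framed link $J$ with $m$ components.
\end{enumerate}
\end{lem}

\begin{proof}
Handle slides preserve the vanishing of the linking matrix, so all framings below are $0$.

(1) Suppose that a link bounds ribbon disks $D_1,\dots,D_r$.
A sufficiently close push-off $D_j'$ of $D_j$ is a ribbon disk disjoint from all of them.
Its boundary is the $0$-framed longitude of $\partial D_j$.
Joining $D_i$ to $D_j'$ by a band in a collar of $S^3$ adds only a saddle.
Hence handle slides preserve ribbonness. So does deleting components.

(2) Start with $O_{n+m}$ and treat the bands one at a time.
Suppose that we have reached $L_k\cup J_k\sim O_{n+m}$, where $L_k$ is the result of the first $k$
band surgeries, and $J_k$ has $k$ components and misses the remaining bands.
The next band joins two components $C_1$ and $C_2$ of $L_k$.
Let $C_2'$ be a close $0$-framed push-off of $C_2$.
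Choose it so that the annulus between $C_2$ and $C_2'$ meets the remaining bands only in $C_2$.
Isotope $C_2$ to $C_2'$. Then slide $C_1$ over $C_2'$ along the given band,
using the curve $C_2$ as the longitude.
The result is $L_{k+1}\cup J_{k+1}$ with $J_{k+1}=J_k\cup C_2'$.
Finally put $J=J_m$.
\end{proof}

\nbf{R-links and handle diagrams.}
Let $L$ be an R-link with $n$ components.
Its linking matrix vanishes, since $H_1(S^3(L))\cong\mathbb Z^n$.
Attaching $2$-handles to $\natural^nS^1\times B^3$ along $L^*$ gives a homotopy $4$-ball $X(L)$
with boundary $S^3$. By Laudenbach and Po\'enaru \cite{LP}, it does not depend on the identification
of $S^3(L)$ with $\partial(\natural^nS^1\times B^3)$.
The belt spheres of its $2$-handles form $L$.

Conversely, let $HD$ be a handle diagram of a homotopy $4$-ball with boundary $S^3$,
having one $0$-handle and no handles of index greater than $2$.
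The belt spheres of its $2$-handles form an R-link, the \textit{belt link} of $HD$.
Slides of $2$-handles correspond to slides of the belt link.
A canceling $1/2$-handle pair corresponds to a split unknot,
and the boundary connected sum $\natural$ to the split union.

Two R-links $L_1$ and $L_2$ are \textit{stably equivalent} if $L_1\sqcup O_r\sim L_2\sqcup O_s$
for some $r$ and $s$. An R-link is \textit{stably trivial} if it is stably equivalent to an unlink.
We say that $HD$ is \textit{trivializable} if handle slides, isotopies, and creations and cancellations
of $1/2$-handle pairs reduce it to the empty diagram.
By the correspondence above and \cite{LP}, $HD$ is trivializable if and only if its belt link is
stably trivial; see \cite{GST,MSZ}.

\nbf{Presentations.}
A presentation $P=\langle x_1,\dots,x_n\mid r_1,\dots,r_n\rangle$ with as many relators as generators
is \textit{balanced}.
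An \textit{Andrews--Curtis move} replaces a relator $r_i$ by its inverse, by a conjugate,
or by $r_ir_j$ with $j\ne i$.
A sequence of such moves can multiply a relator by any element of the normal closure of the other relators.
We call $P$ \textit{AC-trivial} if these moves change its relators into $x_1,\dots,x_n$.
By Nielsen's theorem, this property does not depend on the choice of free basis.

The \textit{free product} $P*Q$ is formed by taking the disjoint unions of the generators and of the relators.
As in the introduction, $P$ is \textit{invertible} if $P*Q$ is AC-trivial for some balanced $Q$.
It is \textit{stably AC-trivial} if one can take
$Q=\langle z_1,\dots,z_k\mid z_1,\dots,z_k\rangle$.

For an R-link $L$, the generators of $P(L)$ are a basis of the free group $\pi_1(S^3(L))$,
and its relators are the meridians of $L$, that is, the components of $L^*$.
Handle slides of $L$ change $P(L)$ by Andrews--Curtis moves \cite{GST}.
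Every Andrews--Curtis move is realized by changing an orientation or a base path of $L^*$,
or by a slide of $L^*$.
Moreover $P(L\sqcup L')=P(L)*P(L')$, and $P(O_n)$ is AC-trivial.

\section{A splitting theorem for R-links}

In this section we show that an R-link can be split off from any framed link that contains it,
after adding an unlink.

\begin{thm}\label{thm:split}
Let $L\cup J$ be a framed link in $S^3$, where $L$ is an R-link with $n$ components
and $J$ has $m$ components.
Then there is a framed link $L'$ with $n+m$ components such that
\[ (L\cup J)\sqcup O_n\ \sim\ L\sqcup L' \qquad\text{and}\qquad S^3(L')\approx S^3(L\cup J). \]
\end{thm}

\begin{proof}
Put $Y=S^3(L)$. Since $Y\approx\#^nS^1\times S^2$, it is the double of a handlebody of genus $n$.
Thus it has a Heegaard splitting
\[ Y=V\cup_F V' \]
of genus $n$, and there is a link $U=u_1\cup\dots\cup u_n\subset F$ which bounds a complete system
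of meridian disks in $V$ and also one in $V'$. We frame $U$ by $F$.

By general position, $L^*$ misses a spine of $V'$.
After an isotopy of the splitting, we may therefore assume that the surgery solid tori around $L^*$
lie in the interior of $V$.
Likewise $J$ can be moved off a spine of $V$, and then into the interior of $V'$, by an isotopy in $Y$.
This isotopy may cross $L^*$, but by Lemma \ref{lem:isotopy} it changes $L\cup J$ only by handle slides.
So we assume that $J\subset\operatorname{int}V'$.

The handlebody $V'$ lies in the exterior of $L^*$, which is the exterior of $L$. Hence
\[ S^3=Y(L^*)=V(L^*)\cup_F V', \qquad L\subset\operatorname{int}V(L^*), \]
and
\[ L'=J\cup U\subset V' \]
is a framed link in $S^3$ disjoint from $L$. It has $n+m$ components.
We simplify the link $L\cup L'$ in two ways.

\nbf{Claim 1.} $L\cup L'\sim (L\cup J)\sqcup O_n$.

\begin{proof}
Regard $U$ as a link in
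\[ S^3(L\cup J)=Y(J)=V\cup_F V'(J). \]
There its components bound disjoint disks in $V$.
These disks are transverse to $F$, so they induce the same framing on $U$ as $F$ does.
Therefore $U$ is isotopic in $S^3(L\cup J)$ to a $0$-framed unlink
in a small ball in the exterior of $L\cup J$.
Now apply Lemma \ref{lem:isotopy} with $A=L\cup J$ and $B=U$.
\end{proof}

\nbf{Claim 2.} $S^3(L')\approx S^3(L\cup J)$ and $L\cup L'\sim L\sqcup L'$.

\begin{proof}
Surgery on $J$ gives $S^3(J)=V(L^*)\cup_F V'(J)$.
By Lemma \ref{lem:surface}, further surgery on $U$ gives
\begin{equation}\label{eq:sum}
 S^3(L')=V(L^*)[U]\ \cup\ V'(J)[U].
\end{equation}

We identify the two pieces.
Since $U$ bounds a complete system of meridian disks in $V'$,
the first piece is diffeomorphic to the union of $V(L^*)$ and a neighborhood of these disks in $S^3$.
This union is the complement in $S^3$ of an open $3$-ball lying in $V'$.
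So the first piece is a $3$-ball $B_0$, and there is an orientation-preserving embedding
\[ e\colon B_0\longrightarrow S^3 \]
which is the identity near $L$.
Since $U$ also bounds a complete system of meridian disks in $V$,
the second piece is the complement of an open $3$-ball in $V\cup_FV'(J)=S^3(L\cup J)$.
Thus (\ref{eq:sum}) shows that $S^3(L')\approx S^3(L\cup J)$.

Now regard $L$ as a link in $S^3(L')$. It lies in the ball $B_0$.
Shrink $B_0$, by an isotopy of $S^3(L')$, to a small ball in the exterior of $L'$.
This gives a second orientation-preserving embedding $e'\colon B_0\to S^3$, whose image misses $L'$.
By Lemma \ref{lem:isotopy} with $A=L'$ and $B=L$,
\[ L\cup L'\sim e'(L)\sqcup L'. \]
Any two orientation-preserving embeddings of a $3$-ball in $S^3$ are isotopic.
Hence the framed link $e'(L)$ is isotopic to $e(L)=L$.
\end{proof}

The two claims prove the theorem.
\end{proof}

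\section{A necessary and sufficient condition to be ribbon}

In this section we characterize ribbon R-links, restate the result for handle diagrams,
and compare it with the condition for an R-link to be slice.

\begin{thm}\label{thm:main}
An R-link $L$ is ribbon if and only if there is an R-link $L'$ such that the split union
$L\sqcup L'$ can be changed into an unlink by handle slides.
If $L$ has $n$ components and a ribbon presentation with $m$ bands,
then $L'$ can be chosen with $n+m$ components.
\end{thm}

\begin{proof}
If $L\sqcup L'$ slides to an unlink, then $L$ is ribbon by Lemma \ref{lem:ribbon}(1).

Conversely, suppose that $L$ has a ribbon presentation with $m$ bands.
Lemma \ref{lem:ribbon}(2) gives a link $J$ with $L\cup J\sim O_{n+m}$.
Let $L'$ be the link provided by Theorem \ref{thm:split}.
It has $n+m$ components, and
\[ S^3(L')\approx S^3(L\cup J)\approx \#^{n+m}S^1\times S^2. \]
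So $L'$ is an R-link. Furthermore
\[ L\sqcup L'\sim (L\cup J)\sqcup O_n\sim O_{2n+m}. \qedhere \]
\end{proof}

Through the correspondence of Section 2, this turns the sufficient condition of
\cite[Lemma 5.1]{AT} into a characterization.

\begin{cor}\label{cor:HD}
Let $HD$ be a handle diagram of $B^4$ with no $3$-handles.
Its belt link is ribbon if and only if $HD\,\natural\,HD'$ is trivializable
for some handle diagram $HD'$ of $B^4$ with no $3$-handles.
\end{cor}

\begin{proof}
Let $L$ be the belt link of $HD$.
If $L$ is ribbon, take $L'$ as in Theorem \ref{thm:main} and let $HD'$ be the diagram of $X(L')$.
The belt link of $HD\,\natural\,HD'$ is $L\sqcup L'$, so this diagram is trivializable.
Since $X(L)\approx B^4$, we have $X(L')\approx X(L)\,\natural\,X(L')\approx B^4$.

Conversely, if $HD\,\natural\,HD'$ is trivializable, then $L$ is a sublink of a stably trivial R-link.
It is ribbon by Lemma \ref{lem:ribbon}(1).
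\end{proof}

The corresponding statement for sliceness concerns only the manifold $X(L)$, and not its handles.
It is an application of the trace embedding argument of Kirby and Melvin \cite{KM}.

\begin{lem}\label{lem:slice}
An R-link $L$ is slice if and only if $X(L)$ embeds in $S^4$.
\end{lem}

\begin{proof}
Let $T$ be the result of attaching $0$-framed $2$-handles to $B^4$ along $L$.
If $L$ is slice, then a hemisphere of $S^4$, together with a neighborhood of slice disks
in the other hemisphere, is a copy of $T$.
If $T$ embeds in $S^4$, then the complement of the interior of its $0$-handle is a standard $4$-ball,
in which the cores of the $2$-handles are slice disks.
So $L$ is slice if and only if $T$ embeds in $S^4$.

Let $\Sigma=X(L)\cup B^4$.
Up to orientation, $T$ is the complement in $\Sigma$ of the interior of the $1$-handlebody of $X(L)$,
and $X(L)$ is the complement of the interior of any smooth $4$-ball.
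Hence $T$ embeds in $X(L)$.
On the other hand, $\Sigma$ is simply connected, and homotopic embeddings of a graph in a $4$-manifold
are isotopic. So the $1$-handlebody lies in a $4$-ball, and $X(L)$ embeds in $T$.
\end{proof}

\section{Ribbon links and the Andrews--Curtis conjecture}

In this section we pass from handle slides to presentations.

\begin{thm}\label{thm:AC}
For every R-link $L$,
\[ L \text{ is ribbon}\ \Longrightarrow\ P(L) \text{ is invertible}\ \Longrightarrow\ L \text{ is slice}. \]
\end{thm}

\begin{proof}
Suppose that $L$ is ribbon, and take $L'$ as in Theorem \ref{thm:main}.
Since $L\sqcup L'$ slides to an unlink, $P(L)*P(L')=P(L\sqcup L')$ is AC-trivial.

Suppose next that $P(L)*Q$ is AC-trivial. We use the argument of Andrews and Curtis \cite{AC}.
Let $W$ be an oriented $4$-dimensional handlebody whose $1$- and $2$-handles realize $Q$.
Then $(X(L)\,\natural\,W)\times I$ is a $5$-dimensional handlebody realizing $P(L)*Q$.
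Andrews--Curtis moves are realized by slides of its $2$-handles.
The attaching circles lie in a $4$-manifold, so they are determined up to isotopy by their homotopy classes.
After the slides, the $2$-handles therefore cancel the $1$-handles, and
\[ (X(L)\,\natural\,W)\times I\approx B^5. \]
Thus $X(L)$ embeds in $\partial B^5=S^4$, and $L$ is slice by Lemma \ref{lem:slice}.
\end{proof}

\begin{cor}\label{cor:AK}
If every slice $2$-component link is ribbon, then $AK(n)$ is invertible for every $n\ge 1$.
\end{cor}

\begin{proof}
Gompf \cite{Go} gave a handle diagram $H_{n,1}$ with two $1$-handles and two $2$-handles
which realizes $AK(n)$, and proved that it is a diagram of $B^4$.
Its belt link is $L_{n,1}$; see \cite{GST} and \cite[Section 6]{AT}.
So $L_{n,1}$ is an R-link with $P(L_{n,1})=AK(n)$,
and the cocores of the $2$-handles are slice disks for it.
Now apply Theorem \ref{thm:AC}.
\end{proof}

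We next show that invertibility says exactly that the relators can be realized
as meridians of ribbon disks.
The relation between ribbon disk exteriors and AC-trivial presentations used here is due to Howie \cite{H}.
Cochran and Levine \cite{CL} studied the reverse situation,
in which a link group maps onto a free group and sends the meridians to given relators.

\begin{thm}\label{thm:algebra}
Let $P=\langle x_1,\dots,x_n\mid r_1,\dots,r_n\rangle$ present the trivial group.
Then $P$ is invertible if and only if there are disjoint ribbon disks
$\Delta=\Delta_1\cup\dots\cup\Delta_n\subset B^4$ and a homomorphism
\[ \varphi\colon F(x_1,\dots,x_n)\longrightarrow\pi_1(B^4\setminus\Delta) \]
which sends each $r_i$ to a meridian of $\Delta_i$, up to conjugation and inversion.
\end{thm}

\begin{proof}
Suppose that $\Delta$ and $\varphi$ exist.
The minima and the saddles of $\Delta$ give a presentation
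\[ \pi_1(B^4\setminus\Delta)=\langle a_1,\dots,a_{n+m}\mid s_1,\dots,s_m\rangle . \]
Here each $s_j$ has the form $a_pwa_q^{-1}w^{-1}$.
The pairs $\{p,q\}$ are the edges of a forest with one tree for each disk,
and we number the generators so that $a_i$ is a meridian of $\Delta_i$ for $i\le n$.
Choose a word $g_i$ in the $a$'s representing $\varphi(x_i)$, and consider the balanced presentation
\[ R=\langle\, a_1,\dots,a_{n+m},\,x_1,\dots,x_n \mid
 a_1,\dots,a_n,\ s_1,\dots,s_m,\ g_1x_1^{-1},\dots,g_nx_n^{-1}\,\rangle . \]

First, $R$ is AC-trivial.
Indeed, if one of $a_p$ and $a_q$ is a relator, then $a_pwa_q^{-1}w^{-1}$ can be replaced by the other.
Moving outward along the trees makes every $a_j$ a relator.
Each $g_ix_i^{-1}$ can then be replaced by $x_i$.

Second, modulo the relators $s_j$ and $g_kx_k^{-1}$, the relator $a_i$ is conjugate to $r_i^{\pm1}$.
So in $R$ we can replace $a_1,\dots,a_n$ by $r_1,\dots,r_n$.
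Since $P$ presents the trivial group, each $x_k$ lies in the normal closure of $r_1,\dots,r_n$.
So we can then replace $g_kx_k^{-1}$ by $g_k$. The result is $P*Q$ with
\[ Q=\langle\, a_1,\dots,a_{n+m}\mid s_1,\dots,s_m,\ g_1,\dots,g_n\,\rangle . \]
Hence $P$ is invertible.

Conversely, suppose that $P*Q$ is AC-trivial.
Start from an unlink and realize, by handle slides, Andrews--Curtis moves that lead from the trivial
presentation to $P*Q$. We obtain an R-link $A$ with $P(A)=P*Q$.
It bounds ribbon disks by Lemma \ref{lem:ribbon}(1).
Let $\Delta$ consist of the disks for the components corresponding to $r_1,\dots,r_n$.
The boundary of the exterior of all the disks is $S^3(A)$, and it lies in $B^4\setminus\Delta$.
Restricting the induced homomorphism to the free factor $F(x_1,\dots,x_n)$ of $\pi_1(S^3(A))$
gives $\varphi$.
\end{proof}

If an R-link $L$ bounds ribbon disks $\Delta$, then the inclusion
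$S^3(L)\subset B^4\setminus\Delta$ induces such a homomorphism $\varphi$ for $P(L)$.
This proves the first implication of Theorem \ref{thm:AC} again, without Theorem \ref{thm:split}.

\section{The two conjectures of Abe and Tange}

Conjecture 6.1 of \cite{AT} states that each belt sphere of a $2$-handle,
in a handle diagram of $B^4$ with no $3$-handles, is a ribbon knot.
Conjecture 6.2 of \cite{AT} states that some such diagram is not trivializable.
Our results express the second conjecture, and the link version of the first,
as properties of a single monoid.

Let $\mathcal M$ be the set of stable equivalence classes of R-links.
It is a commutative monoid under split union, and its zero is the class of the unlinks.
Let $\mathcal M_0$ be the submonoid of classes $[L]$ with $X(L)\approx B^4$.
The stable generalized Property R conjecture says that $\mathcal M=0$,
and Conjecture 6.2 of \cite{AT} says that $\mathcal M_0\ne0$.

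\begin{thm}\label{thm:monoid}
An R-link is ribbon if and only if its class has an inverse in $\mathcal M$.
Moreover, the following are equivalent.
\begin{enumerate}
\item Every handle diagram of $B^4$ with no $3$-handles has a ribbon belt link.
\item The monoid $\mathcal M_0$ is a group.
\end{enumerate}
Both follow from the slice-ribbon conjecture for links, and both imply Conjecture 6.1 of \cite{AT}.
\end{thm}

\begin{proof}
The class $[L]$ has an inverse exactly when $L\sqcup(L'\sqcup O_r)$ slides to an unlink
for some R-link $L'$ and some $r$.
By Theorem \ref{thm:main}, this holds exactly when $L$ is ribbon.
The equivalence of (1) and (2) is Corollary \ref{cor:HD}.
Finally, belt links of diagrams of $B^4$ are slice, and the components of a ribbon link are ribbon knots.
\end{proof}

Therefore any invariant which cannot decrease under split union is a ribbon obstruction.

\begin{cor}\label{cor:obstruction}
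Let $\nu$ be a function from $\mathcal M$ to a partially ordered set
such that $\nu(a+b)\ge\nu(a)$ for all $a$ and $b$.
If $\nu([L])\ne\nu(0)$, then $L$ is not ribbon.
If in addition $[L]\in\mathcal M_0$, then $L$ is a slice link which is not ribbon.
\end{cor}

\begin{proof}
If $L$ is ribbon, then $[L]+b=0$ for some $b$. Hence $\nu(0)\ge\nu([L])\ge\nu(0)$.
The last assertion follows from Lemma \ref{lem:slice}.
\end{proof}

What remains between ribbonness and stable triviality is a cancellation problem.

\begin{conj}\label{conj:cancel}
If $L$ and $L'$ are R-links and $L\sqcup L'$ is stably trivial, then $L$ is stably trivial.
\end{conj}

This is an analogue for handle diagrams of the smooth $4$-dimensional Schoenflies conjecture,
which says that $\Sigma\,\#\,\Sigma'\approx S^4$ implies $\Sigma\approx S^4$.
By Theorem \ref{thm:main}, Conjecture \ref{conj:cancel} is equivalent to the statement that
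every ribbon R-link is stably trivial.
If it holds, then any diagram of the kind predicted by Conjecture 6.2 of \cite{AT}
has a belt link that is slice but not ribbon.

\end{document}
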